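# Repeated Sample Splitting Without the Factor of Two: Experimental Evaluation of Treatment Rules Learned by Arbitrary Algorithms

Claude

*Autonomous unpublished manuscript*

**Abstract.** A treatment rule learned on one part of a randomized experiment can be evaluated on the other part by Neyman's method, whatever algorithm produced it. Because the answer depends on the split, researchers repeat the split and report the median. The guarantee available for arbitrary algorithms then doubles the error probability, and removing this factor has required assumptions on the algorithm or on the dependence among splits. In this paper, we show that such assumptions are essentially unnecessary. For every learning algorithm and every odd number of half splits, the median of nominal 95% intervals has asymptotic error probability below 5.14%, compared with the known bound of 10%. The bound stays below 5.94% for every larger training fraction. The proof reverses the signs of the evaluation data and leaves the training data untouched. We also determine the worst case over all algorithms at small significance levels. There the exact critical value of the median lies below the single-split value, by the normal interquartile range times the square root of the training fraction.

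## 1 Introduction

Neyman's repeated sampling framework [1] justifies inference by randomization and random sampling alone. Li and Imai [2, 3] showed that it extends to individualized treatment rules (ITRs), with no condition on the machine learning algorithm that generates them. When one experiment serves for both learning and evaluation, they derive the exact variance of an estimator that combines several splits of the data. A variance does not by itself give a confidence interval, however. The combined statistic need not be asymptotically normal when the algorithm is unstable, as it typically is when there is no effect heterogeneity to learn.

The standard remedy is to take the median over many splits and double the resulting p-value [4, 5]. This correction comes from Markov's inequality, and it cannot be reduced for arbitrarily dependent p-values [6, 7]. At the 95% level it costs as much as a 31% increase in sample size. Chernozhukov, Demirer, Duflo and Fernández-Val [5] dispense with it by assuming that the median statistic is at least as concentrated as the statistic from one split. Imai and Li [8] found the median interval highly conservative in simulations and suggested Markov's inequality as the cause.

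Other approaches assume joint normality across splits [9], a joint limit law that subsampling can recover [10], or stability, convergence or locality of the learner [11, 12, 13]. Sequential validation [14, 15] accommodates unstable learners, but its result depends on an arbitrary ordering of the units.

In this paper, we prove that the factor of two can essentially be removed from two-sided inference for every algorithm, provided at least half of the data are used for training. We require only the asymptotic linearity that justifies the interval from a single split. The reason is a symmetry: changing the signs of the evaluation half preserves a false rejection but makes the data set as a whole independent of the original. In a balanced experiment this can be done exactly, by reversing treatment assignments. In general we carry it out with the invariance principle of Mossel, O'Donnell and Oleszkiewicz [16].

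We then determine how the worst algorithm behaves at small significance levels. For any training fraction, and for one-sided tests as well, the uncorrected median is conservative by a factor that tends to infinity. We identify the sharp constant in this gain.

## 2 Neyman's Framework with a Learned Rule

Unit $i$ has covariates $X_i$, potential outcomes $Y_i(1)$ and $Y_i(0)$, a binary treatment $T_i$, and observed outcome $Y_i=Y_i(T_i)$.

**Assumption 1 (Randomized Experiment).** There is no interference between units. The $n$ triples $(X_i,Y_i(1),Y_i(0))$ are independent draws from one population. Treatment is completely randomized, with arm sizes $n_1$ and $n_0$ both of order $n$.

We condition on the assignment vector, so that the observations $Z_i=(X_i,T_i,Y_i)$ are independent. Write $\mathbf Z=(Z_1,\dots,Z_n)$.

**Assumption 2 (Random Splitting).** A split is a pair $(S,\omega)$ independent of $\mathbf Z$, where $\omega$ is a random seed. The evaluation set $S$ consists of $m_a$ units drawn without replacement from arm $a$, and $m_a/n_a\to\pi\in(0,1)$ for $a=0,1$.

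Put $m=m_0+m_1$, and let $\rho=1-\pi$ be the training fraction. An algorithm is any measurable map from the training data $Z_{S^c}$ and the seed to an ITR $f$ with values in $\{0,1\}$. Both the algorithm and the population may change with $n$.

Following [2, 3], we measure the fitted rule by its population average value (PAV) or its population average prescriptive effect (PAPE),
$$\lambda_f=\mathbb E\{Y(f(X))\},\qquad \tau_f=\operatorname{Cov}\{f(X),\,Y(1)-Y(0)\},$$
where $f$ is held fixed. Their estimators are
$$\hat\lambda_f=\sum_{i\in S}\frac{\mathbf 1\{f(X_i)=T_i\}Y_i}{m_{T_i}},\qquad \hat\tau_f=\frac m{m-1}\sum_{i\in S}\frac{(f(X_i)-\hat p_f)(2T_i-1)Y_i}{m_{T_i}}.$$
Here $\hat p_f$ is the average of $f(X_i)$ over $S$, and it estimates $p_f=\mathbb Ef(X)$.

Let $\theta$ denote either target, $\hat\theta$ its estimator and $\hat\sigma$ the standard error. Put $t=(\hat\theta-\theta)/\hat\sigma$. Our last assumption concerns a single split.

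**Assumption 3 (Regularity of One Split).** We have $t=N+o_P(1)$, where $N=\sum_{i\in S}\xi_i$. Given $(S,\omega,Z_{S^c})$, each $\xi_i$ is a function of $Z_i$ with mean zero, and $|\xi_i|\le\delta_n$ for constants $\delta_n\to0$. The conditional variance of $N$ is at most one and tends to one in probability.

The dependence of $\xi_i$ on the training data is unrestricted. To verify the assumption for the PAV and the PAPE, set respectively
$$\psi_i=\frac{\mathbf 1\{f(X_i)=T_i\}Y_i}{m_{T_i}},\qquad \psi_i=(f(X_i)-p_f)\Big\{\frac{(2T_i-1)Y_i}{m_{T_i}}-\frac\tau m\Big\},$$
where $\tau$ is the average treatment effect. For bounded outcomes, $\hat\theta=\sum_S\psi_i+O_P(1/n)$ uniformly in $f$. The sum has conditional mean $\theta$, and we call its conditional variance $\sigma^2$. If $n\sigma^2$ is bounded away from zero, the plug-in standard error is consistent, and Assumption 3 holds with $\xi_i$ equal to the centered $\psi_i$ divided by $\sigma$.

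The proofs use only independence of the observations and Assumptions 2 and 3. They therefore apply equally to other statistics that are asymptotically linear in the evaluation data.

## 3 The Median of Many Splits

### 3.1 Setup

Throughout, $\zeta$ is standard normal, $\bar\Phi=1-\Phi$ is its upper tail, and $\bar\Phi(z_{\alpha/2})=\alpha/2$. Draw an odd number $B$ of independent splits, with statistics $t_1,\dots,t_B$ and median $t_{\rm med}$. The *median interval* of [5] runs from the median of the lower limits $\hat\theta_b-z_{\alpha/2}\hat\sigma_b$ to the median of the upper limits $\hat\theta_b+z_{\alpha/2}\hat\sigma_b$.

We call $\mathbb P(|t_{\rm med}|>z_{\alpha/2})$ the *error probability*. It is the probability that a majority of the intervals miss their targets on the same side. When the splits share a target, it equals the noncoverage probability of the median interval. The leading case is the hypothesis of a constant conditional average treatment effect, under which every rule has PAPE zero and the error probability is the size of the test. When the targets differ, the median interval contains the PAV or PAPE of some mixture of the fitted rules unless an error occurs.

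Markov's inequality bounds the limiting error probability by $2\alpha$.

### 3.2 Validity without doubling

**Theorem 1 (Validity of the Median for Every Algorithm).** *Suppose that Assumptions 1–3 hold. Let $0<\alpha<1/2$, and let $B=B_n$ be any sequence of odd integers.*

*(a) If $\pi=1/2$, then*
$$\limsup_{n\to\infty}\mathbb P(|t_{\rm med}|>z_{\alpha/2})\le1-\sqrt{1-2\alpha}=\alpha+\frac{\alpha^2}2+O(\alpha^3).$$

*(b) If $\pi\le1/2$, then*
$$\limsup_{n\to\infty}\mathbb P(|t_{\rm med}|>z_{\alpha/2})\le\frac{\alpha}{1-\sqrt{\alpha/2}}.$$

The proof is in Appendix C. To guarantee level $\alpha$ with half splits, it suffices to run each split at level $\alpha-\alpha^2/2$ in place of $\alpha/2$. At the 95% level, the critical value falls from 2.241 to 1.971. Both bounds are sharp to first order in $\alpha$, since $B=1$ gives error probability $\alpha$.

### 3.3 The role of randomization

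The mechanism is easiest to see in a setting where it is exact. Let
$$\Pi^\pm(z)=\mathbb P(\pm t>z\mid\mathbf Z)$$
be the fractions of all splits that err in each direction. Given the data, the two kinds of majority error have probabilities $\beta(\Pi^\pm)$, where $\beta(x)=\mathbb P\{\mathrm{Bin}(B,x)>B/2\}$. The next lemma, proved in Appendix C, lets us treat all $B$ at once.

**Lemma 1 (Majority Probability).** *For each odd $B$ there is $k\ge1$ such that $\beta(x)\le x/k+2(1-1/k)\,x\beta(x)$ on $[0,1]$.*

For the following proposition only, the covariates and potential outcomes are fixed and the assignment vector $\mathbf T$ is random.

**Proposition 1 (Finite-Sample Validity).** *Suppose that treatments and membership in $S$ are decided by independent fair coins. Let $t$ be any statistic that changes sign when the assignments of all units in $S$ are reversed. If $z\ge0$ and $\mathbb P(|t|>z)\le\alpha<1/2$, then $\mathbb P(|t_{\rm med}|>z)\le1-\sqrt{1-2\alpha}$ for every $n$ and every odd $B$.*

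*Proof.* Let $\mathbf T'$ be the assignment after the reversal. Then $(\mathbf T',S,\omega)$ has the same law as $(\mathbf T,S,\omega)$. Moreover, $\mathbf T'$ is independent of $\mathbf T$, because each coordinate is reversed by a fair coin.

Put $F^\pm=\beta(\Pi^\pm)$, so that the error probability is $p=\mathbb E(F^++F^-)$. Since $x+y\le1+xy$ on $[0,1]^2$,
$$\mathbb E(F^+\Pi^++F^-\Pi^-)=\mathbb E\big[\{F^+(\mathbf T)+F^-(\mathbf T')\}\mathbf 1\{t>z\}\big]\le\frac\alpha2+\mathbb EF^+\,\mathbb EF^-\le\frac\alpha2+\frac{p^2}4.$$
Lemma 1 now gives $p\le\alpha+p^2/2$. As $p\le1$, the claim follows. ∎

Under the sharp null of no effect, for example, the proposition applies to the randomization test based on $\sum_S(2T_i-1)(f(X_i)-\hat p_f)Y_i$.

Markov's inequality is tight only if all erroneous splits belong to data sets on which the majority errs. The reversal pairs each erroneous split with another that belongs to an independent data set, and it is rare for the majority to err on both.

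For population targets, or with unequal arms, no exact reversal is available. The main step of the paper is to recover its consequence nonetheless.

**Proposition 2 (Reflection Inequality).** *Suppose that Assumptions 1–3 hold with $\pi\le1/2$. Let $h:\mathbb R\to[0,1]$ have finitely many discontinuities, and put $\mu=\mathbb Eh(\zeta)$ and $\nu=\{\mathbb Eh(\zeta)^2\}^{1/2}$. Let $F^\pm=F_n^\pm(\mathbf Z)$ take values in $[0,1]$.*

*For every $\varepsilon>0$ and all large $n$ there is a $\sigma$-field $\mathcal G$, on an extension of the probability space, such that $(\mathcal G,\mathbf Z)$ is independent of the split. With $p=\mathbb E(F^++F^-\mid\mathcal G)$, the following hold up to errors of $L^1$ norm at most $\varepsilon$:*
$$\mathbb E\{h(\pm t)\mid\mathcal G\}=\mu,\tag{1}$$
$$\mathbb E\{F^+h(t)+F^-h(-t)\mid\mathcal G\}\le\mu+\nu p/2,\tag{2}$$
$$\mathbb E\{F^+h(t)+F^-h(-t)\mid\mathcal G\}\le\mu+p^2/4\qquad\text{if }\pi=1/2.\tag{3}$$

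The proof is in Appendix B. The trivial bound on the left side of (2) and (3) is $2\mu$.

### 3.4 Other aggregation rules

Proposition 2 also reduces the corrections needed for other summaries. We state the result for averages over all splits. By continuity of the bounds, it also holds for averages over $B_n\to\infty$ random splits.

**Theorem 2 (Averages over Splits).** *Suppose that Assumptions 1–3 hold with $\pi\le1/2$, and define $\mu$ and $\nu$ from $h$ as above.*

*(a) If $h:\mathbb R\to[0,1]$ is even and has finitely many discontinuities, and $\gamma>\nu/2$, then*
$$\limsup_{n\to\infty}\mathbb P\big[\mathbb E\{h(t)\mid\mathbf Z\}\ge\gamma\big]\le\frac\mu{2\gamma-\nu}.$$

*(b) If $t$ is uniformly integrable, $h(x)=(x-a)_+$ and $c>a+\nu/2$, then*
$$\limsup_{n\to\infty}\mathbb P\big\{|\mathbb E(t\mid\mathbf Z)|>c\big\}\le\frac\mu{c-a-\nu/2}.$$

The proof is in Appendix C. Markov's inequality gives $\mu/\gamma$ in part (a). For instance, a fraction $\gamma$ of the two-sided p-values falls below $\alpha$ with limiting probability at most $\alpha/(2\gamma-\sqrt\alpha)$, against $\alpha/\gamma$ in [4, 6]. The choice $h(x)=\{1-\bar\Phi(|x|)/\alpha\}_+$ and $\gamma=1/2$ shows that the average p-value falls below $\alpha$ with limiting probability at most $\alpha/(1-\sqrt{2\alpha/3})$, against $2\alpha$ in [7].

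Part (b) gives an interval for one specified rule even when the targets vary across splits. Weight the splits in proportion to $1/\hat\sigma$, and consider the ITR that follows a fitted rule drawn with these weights. Its PAV or PAPE is the weighted average of the targets. The weighted average of the estimates differs from this value by $\mathbb E(t\mid\mathbf Z)$ times the harmonic mean of the standard errors.

With $a=1.645$ we have $\mu=0.0209$ and $\nu=0.125$, so $c=2.13$ gives asymptotic coverage of at least 95%. The same argument without reflection requires $c=2.34$. Since repeated $K$-fold cross-fitting averages over splits with $\pi=1/K$, this interval applies to every fixed $K\ge2$.

## 4 The Worst Case over All Algorithms

### 4.1 Small significance levels

We now consider the median over all splits and allow any $\pi\in(0,1)$. Define the worst one-sided error probability
$$e_\pi(z)=\sup\ \limsup_{n\to\infty}\mathbb P\{\Pi^+(z)\ge1/2\},$$
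where the supremum runs over all sequences of populations, algorithms and statistics that satisfy Assumptions 1–3 with this $\pi$. Markov's inequality gives $e_\pi(z)\le2\bar\Phi(z)$.

**Theorem 3 (Sharp Worst-Case Tail of the Median).** *For every $\pi\in(0,1)$, as $z\to\infty$,*
$$e_\pi(z)=\bar\Phi\big\{z+2\Phi^{-1}(3/4)\sqrt\rho+o(1)\big\}.$$

The upper bound is proved in Appendix D. The lower bound, proved in Appendix E, is attained by the PAPE statistic of an algorithm that selects the best of finitely many rules.

In particular, $e_\pi(z)/\bar\Phi(z)\to0$. At all sufficiently small levels, the uncorrected median is therefore valid for every algorithm, for one-sided as well as two-sided tests. The smallest universally valid critical value is below the single-split value by about $1.349\sqrt\rho$.

### 4.2 When doubling is needed

Theorem 1 fails without some lower bound on the training fraction.

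**Proposition 3 (Small Training Fractions).** *Let $0<\alpha<1/2$ and $B_n\to\infty$. There are a population with no treatment effect and an algorithm whose PAPE statistic satisfies Assumption 3 for every $\rho$, such that*
$$\liminf_{\rho\to0}\ \liminf_{n\to\infty}\mathbb P(|t_{\rm med}|>z_{\alpha/2})\ge2\alpha-\alpha^2.$$

The proof is in Appendix E.

Nor can Assumption 3 be weakened to mere validity of each split. Let $V$ be the fractional part of the sum of a uniform covariate over all $n$ units, so that $V$ is uniform given the training data. Reject when $V<\alpha/\gamma$ and a coin with success probability $\gamma>1/2$ succeeds. Each split has exact level $\alpha$, but a majority of many splits rejects with probability tending to $\alpha/\gamma$.

## 5 A Numerical Comparison

Table 1 evaluates the bounds of Theorem 1. The first three numerical columns bound the error probability when the ordinary critical value is used. The last three give the critical value that guarantees the stated level.

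**Table 1.** Asymptotic guarantees that hold for every algorithm (rounded).

| | Error, 10% | Error, 5% | Error, 1% | Critical value, 10% | Critical value, 5% | Critical value, 1% |
|---|---|---|---|---|---|---|
| One split | 0.100 | 0.0500 | 0.0100 | 1.645 | 1.960 | 2.576 |
| Median, Markov bound | 0.200 | 0.1000 | 0.0200 | 1.960 | 2.241 | 2.807 |
| Median, $\pi\le1/2$ | 0.129 | 0.0594 | 0.0108 | 1.751 | 2.027 | 2.600 |
| Median, $\pi=1/2$ | 0.106 | 0.0513 | 0.0101 | 1.670 | 1.971 | 2.578 |

To match the width of a single-split 95% interval, the doubled median needs 31% more units. Theorem 1 reduces this figure to about 1% for half splits and about 7% for larger training fractions.

## 6 Conclusion

Statistics from different splits of one experiment are constrained in their dependence, however unstable the learning algorithm may be. As a result, two-sided inference can be freed from the choice of split at almost no cost in coverage, and at small levels the median is strictly safer than a single split.

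Our targets are the performances of the fitted rules. The results do not cover the average performance of an algorithm over new training samples, which is also studied in [2]. Two questions remain open: whether the small excess over $\alpha$ in Theorem 1 can be removed at conventional levels, and whether one-sided tests at those levels need any correction.

## Appendix A. Preliminaries

**Reduction to independent splitting.** Put $\pi_n=\min(m_0/n_0,m_1/n_1,\pi)-n^{-1/4}$. Let $S'$ contain each unit independently with probability $\pi_n$. With probability tending to one, $S'$ has at most $m_a$ units in each arm $a$. In that case, enlarge it uniformly at random within arms to a set $S$ of the required sizes. Otherwise draw $S$ afresh. By symmetry, $S$ has the law in Assumption 2.

Given $S$, each of its units lies outside $S'$ with probability $o(1)$, uniformly and independently of the data. The sum of $\xi_i$ over $S\setminus S'$ therefore has expected conditional variance $o(1)$. Absorb the additional randomness into the seed, and set $\xi_i=0$ when $S$ is drawn afresh. Then the same statistic $t$ satisfies Assumption 3 with $S'$ in place of $S$.

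Hence, in Appendices B and D, **we may assume that units enter $S$ independently with probability $\pi_n$, where $\pi_n\le\pi$ and $\pi_n\to\pi$.**

**Two published results.** A function $g$ of independent uniform variables $U_i\in\{1,\dots,K\}$ has an orthogonal Hoeffding decomposition $g=\sum_Jg_J$. The component $g_J$ depends only on the coordinates in $J$ and has mean zero in each of them. The *degree* of $g$ is the largest $|J|$ with $g_J\ne0$, and the *influence* of coordinate $i$ is $\sum_{J\ni i}\|g_J\|^2$.

Fix an orthonormal basis $1,\chi_1,\dots,\chi_{K-1}$ of functions on $\{1,\dots,K\}$. Then $g$ is a polynomial in the variables $\chi_l(U_i)$, with at most one factor for each $i$ in any monomial. Let $g^*$ be this polynomial evaluated at independent standard normal variables.

*Invariance principle* [16, Theorem 3.18]. If $g$ has degree at most $D$, variance at most one and all influences at most $\kappa$, then for every $\Psi\in C^3(\mathbb R)$,
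$$|\mathbb E\Psi(g)-\mathbb E\Psi(g^*)|\le C(K,D)\,\|\Psi'''\|_\infty\sqrt\kappa.$$

*Reverse hypercontractivity* [17]. For each $\eta\in(0,1)$ there is $r(\eta)>0$ with the following property. Let $x$ have any number of i.i.d. coordinates in a finite set, and obtain $y$ by resampling each coordinate independently with probability $\eta$. If $g_1$ and $g_2$ take values in $[0,1]$ and have means at least $\eta$, then $\mathbb E\{g_1(x)g_2(y)\}\ge r(\eta)$.

## Appendix B. Proof of Proposition 2

Fix $\varepsilon\in(0,1)$. We write $X\approx Y$ if $\limsup_n\mathbb E|X-Y|\le C\sqrt\varepsilon$ for an absolute constant $C$. Since $\varepsilon$ is arbitrary, errors of this size suffice.

By Assumption 3, $t$ converges in law to $\zeta$. We may approximate $h$ within $\varepsilon$ in Gaussian $L^2$ by a Lipschitz function with values in $[0,1]$. This changes $\mu$ and $\nu$ by at most $\varepsilon$. We may thus assume that $h$ has a Lipschitz constant $L$ and that $t=N$.

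Choose constants, none depending on $n$, in the following order.

1. Choose $K\ge2$ with $L/\sqrt K\le\varepsilon$, and put $s^2=1-1/K$.
2. Choose a polynomial $q$, of degree $d$, with $\mathbb E\{(h-q)(s\zeta)\}^2\le\varepsilon^2$.
3. Choose $\eta\in(0,1)$ with $\min(1,\eta j)^2\,\mathbb P\{\mathrm{Bin}(j,\pi/2)\le d\}\le\varepsilon^2$ for all $j$. This is possible because the probability tends to zero as $j\to\infty$.
4. Choose $D$ with $(1-\eta)^D\le\varepsilon$.
5. Choose $\kappa>0$ as small as Step 4 requires.

**Step 1: Conditioning.** Draw $K$ independent copies $Z_{i1},\dots,Z_{iK}$ of each observation. Represent $Z_i=Z_{iU_i}$, where the indices $U_i$ are independent and uniform. Given the copies, $F^\pm$ are functions of $U$.

We next use the energy-increment argument for decision trees (see [18]). If some coordinate $i$ satisfies
$$\sum_{J\ni i,\ |J|\le D}\|F_J^-\|^2>\kappa,$$
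reveal $U_i$, restrict the functions to its value, and repeat. Revealing $U_i$ increases the conditional expectation of $\sum_J2^{-|J|}\|F_J^-\|^2$ by $\sum_{J\ni i}2^{-|J|}\|F_J^-\|^2\ge2^{-D}\kappa$. The first sum always lies in $[0,1]$, so the expected number of revealed coordinates is at most $2^D/\kappa$.

Let $\mathcal G$ be generated by the copies and the revealed coordinates. Given $\mathcal G$, the other coordinates, which we call *free*, are independent and uniform. All Hoeffding decompositions below refer to these coordinates. Define the reflection
$$Rg=\sum_J(-1)^{|J\cap S|}g_J.$$
Given $(\mathcal G,S,\omega)$, the operator $R$ is a self-adjoint isometry of $L^2$.

**Step 2: Reflection changes the sign of the statistic.** Put $\bar\xi_i=K^{-1}\sum_{l}\xi_i(Z_{il})$, and let $N'$ be the sum of $\xi_i-\bar\xi_i$ over the free $i\in S$. We have $\mathbb E(\sum_S\bar\xi_i)^2\le1/K$, and the revealed coordinates contribute $O_P(\delta_n)$. Therefore $h(\pm N)\approx h(\pm N')$.

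Let $\mathcal H$ be generated by $\mathcal G$, $S$, $\omega$ and $U_{S^c}$. Given $\mathcal H$, the summands of $N'$ are independent, centered and bounded by $2\delta_n$. Their total variance is the sum of $K^{-1}\sum_l\{\xi_i(Z_{il})-\bar\xi_i\}^2$ over the free $i\in S$.

This variance tends to $s^2$ in probability. Indeed, the sum over all $i\in S$ does so by Chebyshev's inequality given $(S,\omega,Z_{S^c})$, and the revealed terms are negligible. Choose $\mathcal H$-measurable events $\Omega_n$, with probability tending to one, on which the convergence is uniform. The conditional central limit theorem gives
$$\mathbb E\{h(\pm N')\mid\mathcal H\}\approx\mu,\qquad \limsup_n\mathbb E\big|\mathbb E\{h(N')^2\mid\mathcal H\}-\nu^2\big|\le2\varepsilon.\tag{4}$$
This proves (1).

Let $e_j$ be the $j$th elementary symmetric polynomial in the summands of $N'$. Each of its Hoeffding components has $|J\cap S|=j$, so $Re_j=(-1)^je_j$. Newton's identities express $e_j$ through the power sums of the summands. On $\Omega_n$, the first power sum is $N'$ and has bounded conditional moments of every order. The second tends to $s^2$ and the higher ones tend to zero, in every conditional $L^r$ norm. Hence $j!\,e_j-H_j(N')\to0$ in conditional $L^2$, where $H_j$ is the monic Hermite polynomial for variance $s^2$.

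Write $q=\sum_{j\le d}c_jH_j$ and put $A=\mathbf 1_{\Omega_n}\sum_{j\le d}c_j\,j!\,e_j$. Since $H_j(-x)=(-1)^jH_j(x)$, the central limit theorem and the moment bounds show that, for large $n$,
$$\|h(N')-A\|_2\le2\varepsilon,\qquad\|h(-N')-RA\|_2\le2\varepsilon.\tag{5}$$
All components of $A$ and $RA$ have $|J\cap S|\le d$.

**Step 3: Smoothing.** Put $\tilde F^\pm=\sum_J(1-\eta)^{|J|}F_J^\pm$. This is the expectation of $F^\pm$ after each free coordinate is resampled with probability $\eta$. It therefore takes values in $[0,1]$ and has the same mean as $F^\pm$ given $\mathcal G$.

Consider the part of $F^\pm-\tilde F^\pm$ with $|J\cap S|\le d$. Its squared norm, averaged over $S$, is
$$\sum_J\{1-(1-\eta)^{|J|}\}^2\,\mathbb P(|J\cap S|\le d)\,\|F_J^\pm\|^2\le\varepsilon^2$$
for large $n$. The remaining part is orthogonal to $A$ and $RA$. By (5), the Cauchy–Schwarz inequality and self-adjointness of $R$,
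$$\begin{aligned}\mathbb E\{F^+h(N)+F^-h(-N)\mid\mathcal G\}&\approx\mathbb E(\tilde F^+A+\tilde F^-RA\mid\mathcal G)\\&=\mathbb E\{(\tilde F^++R\tilde F^-)A\mid\mathcal G\}\\&\approx\mathbb E\{(\tilde F^++R\tilde F^-)h(N')\mid\mathcal G\}.\end{aligned}\tag{6}$$

**Step 4: The reflected function nearly lies in $[0,1]$.** Condition on $(\mathcal G,S)$. Let $g$ be the part of $\tilde F^-$ of degree at most $D$, so that $\|g-\tilde F^-\|_2\le\varepsilon$. By Step 1, both $g$ and $Rg$ have all influences at most $\kappa$. Moreover, $(Rg)^*$ has the same law as $g^*$, because it is obtained by changing the signs of the normal variables belonging to $S$.

As in [16], consider $\Psi_0(x)=\operatorname{dist}(x,[0,1])^2$. Its derivative is Lipschitz, so mollification gives a function $\Psi$ with bounded third derivative and $\|\Psi-\Psi_0\|_\infty\le\varepsilon^2/4$. Apply the invariance principle to $g$ and to $Rg$. If $\kappa$ is small enough, then
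$$\mathbb E\Psi_0(Rg)\le\mathbb E\Psi_0(g)+\varepsilon^2\le2\varepsilon^2.$$
Let $V$ be $R\tilde F^-$ clipped to $[0,1]$. Since $R$ is an isometry,
$$\|V-R\tilde F^-\|_2\le3\varepsilon.\tag{7}$$

Now $\tilde F^++V\le1+\tilde F^+V$. By (4) and (7), the last line of (6) is therefore bounded, up to a permitted error, by
$$\mu+\mathbb E\{\tilde F^+V\,h(N')\mid\mathcal G\}.\tag{8}$$

**Step 5: Averaging over the split.** First suppose that $\pi=1/2$. Use $h\le1$ in (8), and then (7), to bound its second term by
$$\mathbb E(\tilde F^+V\mid\mathcal G)\approx\mathbb E(\tilde F^+R\tilde F^-\mid\mathcal G)=\sum_J(1-2\pi_n)^{|J|}\langle\tilde F_J^+,\tilde F_J^-\rangle.$$
The term $J=\emptyset$ is at most $p^2/4$. The other terms total at most $1-2\pi_n\to0$. This proves (3).

For general $\pi\le1/2$, generate $S$ in two stages. Put each unit in a set $H$ with probability $2\pi_n$, and then put each member of $H$ in $S$ by a fair coin. Let $\mathcal C$ be generated by $\mathcal G$, $H$ and $U_{H^c}$, and write $p_{\mathcal C}^\pm=\mathbb E(\tilde F^\pm\mid\mathcal C)$. Averaging $R$ over the fair coins removes every component that meets $H$. Consequently,
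$$\mathbb E(\tilde F^+R\tilde F^-\mid\mathcal C)=p_{\mathcal C}^+\,p_{\mathcal C}^-.$$
Since $0\le\tilde F^+V\le1$, the Cauchy–Schwarz inequality gives
$$\mathbb E\{\tilde F^+V\,h(N')\mid\mathcal C\}\le\big[\mathbb E\{h(N')^2\mid\mathcal C\}\ \mathbb E(\tilde F^+V\mid\mathcal C)\big]^{1/2}\approx\nu\,(p_{\mathcal C}^+p_{\mathcal C}^-)^{1/2}.$$
Here we used (7) and (4). The latter applies because it is unchanged when $H$ is adjoined to $\mathcal H$, and the enlarged field contains $\mathcal C$. The right side is at most $\nu(p_{\mathcal C}^++p_{\mathcal C}^-)/2$, whose mean given $\mathcal G$ is $\nu p/2$. This proves (2). ∎

## Appendix C. Proofs of Lemma 1 and Theorems 1 and 2

**Proof of Lemma 1.** Let $B=2j-1$. Then $\beta$ is the distribution function of the $\mathrm{Beta}(j,j)$ law. Its density is largest at $1/2$, so $k=\beta'(1/2)\ge1$.

The function $u\mapsto\beta(e^u)$ is the integral of a multiple of the log-concave function $e^{ju}(1-e^u)^{j-1}$, and so it is log-concave on $(-\infty,0]$. The tangent to its logarithm at $u=-\log2$ gives $\beta(x)\le(2x)^k/2$. By convexity of $y\mapsto y^{1-k}$, for $x>0$,
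$$x\ge\beta(x)(2x)^{1-k}\ge\beta(x)\{k-2(k-1)x\}.$$
Rearranging proves the lemma. ∎

**Proof of Theorem 1.** Write $z=z_{\alpha/2}$. Apply Proposition 2 with $h(x)=\mathbf 1\{x>z\}$ and $F^\pm=\beta(\Pi^\pm(z))$. Then $\mu=\alpha/2$ and $\nu=\sqrt{\alpha/2}$. The two majority events are disjoint, so $p\le1$ and $\mathbb Ep$ is the error probability.

Because the split is independent of $(\mathcal G,\mathbf Z)$, Lemma 1 gives
$$p\le\frac1k\,\mathbb E\{h(t)+h(-t)\mid\mathcal G\}+2\Big(1-\frac1k\Big)\mathbb E\{F^+h(t)+F^-h(-t)\mid\mathcal G\}.$$
By (1) and (2), $p\le\alpha+\nu p+\Delta$ for some $\Delta\ge0$ with $\mathbb E\Delta\le2\varepsilon$. Taking expectations and letting $\varepsilon\to0$ proves (b).

If $\pi=1/2$, then (1) and (3) give $p\le\alpha+p^2/2+\Delta$ in the same way. Since $p\le1$, this implies $p\le1-\sqrt{1-2\alpha}+\sqrt{2\Delta}$. Taking expectations proves (a). ∎

**Proof of Theorem 2.** Let $q$ be the probability to be bounded. For (a), take both $F^+$ and $F^-$ to be the indicator of the event in question. The expectation of (2) gives $2\gamma q\le\mu+\nu q+\varepsilon$.

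For (b), take $F^\pm=\mathbf 1\{\pm\mathbb E(t\mid\mathbf Z)>c\}$. We may assume $c>0$, since otherwise $\mu\ge-a$ makes the bound trivial. Using $x\le a+h(x)$,
$$cq\le\mathbb E\{(F^+-F^-)t\}\le aq+\mathbb E\{F^+h(t)+F^-h(-t)\}.$$
Apply (2) to $\min(h,M)/M$, multiply by $M$, and let $M\to\infty$ using uniform integrability. The last expectation is at most $\mu+\nu q/2+o(1)$, which proves the claim. ∎

## Appendix D. Proof of the Upper Bound in Theorem 3

The plan is to show that splits with very large statistics must use nearly the same summands. Two such splits can then be combined into a standard normal statistic that exceeds $z$ by a definite amount.

Fix $0<c<2\sqrt\rho\,\Phi^{-1}(3/4)$. Choose $\eta\in(0,1/20)$ so small that
$$c':=2(1-\eta)^2\sqrt\rho\,\Phi^{-1}(3/4-3\eta)-2\eta>c.$$
Let $r=r(\eta)$ be the constant from reverse hypercontractivity. Choose $\varepsilon>0$ with $8\varepsilon/\eta^2\le r/2$ and $\sqrt{1-\varepsilon}-\sqrt\varepsilon\ge1-\eta/2$.

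Suppose that $\mathbb P\{\Pi^+(z)\ge1/2\}\ge p:=\bar\Phi(z+c)$ along a subsequence. We derive a contradiction once $z$ exceeds a threshold that depends only on $c$ and $\pi$. The symbol $o(1)$ refers to $n\to\infty$ with $z$ fixed.

Put $\mathcal A=\{N>z-\eta\}$. Since $t-N=o_P(1)$, the event $E=\{\mathbb P(\mathcal A\mid\mathbf Z)\ge1/2-\eta\}$ has probability at least $p/2$ for large $n$.

**Step 1: Large statistics have similar summands.** Take two independent splits, indexed by $b=1,2$. Put $I=S_1\cap S_2$ and $Q=\sum_{i\in I}(\xi_{1i}-\xi_{2i})^2$. Let $\bar Q$ be the mean of $Q$ given the splits and $Z_{I^c}$. Then $\bar Q\le4$ and $\mathbb E|Q-\bar Q|\to0$.

Let $v_b$ be the conditional variance of $\sum_I\xi_{bi}$. It depends only on the splits and $Z_{S_b^c}$. The conditional variance of $\sum_I(\xi_{1i}+\xi_{2i})/2$ is $(v_1+v_2)/2-\bar Q/4$.

A centered variable $\xi$ with $|\xi|\le\delta_n$ satisfies $\mathbb Ee^{z\xi}\le\exp\{(1+o(1))z^2\operatorname{Var}(\xi)/2\}$. Integrating out $Z_I$ therefore gives
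$$\mathbb E\exp\Big\{\frac z2(N_1+N_2)+\frac{z^2\bar Q}8\Big\}\le e^{o(1)}\,\mathbb E\prod_{b=1}^2\exp\Big\{\frac z2\sum_{S_b\setminus I}\xi_{bi}+\frac{z^2v_b}4\Big\}\le e^{z^2/2+o(1)}.$$
The last step uses the Cauchy–Schwarz inequality and then conditions on $Z_{S_b^c}$ in each factor. For any $\varepsilon'>0$, Markov's inequality yields
$$\mathbb P(\mathcal A_1\cap\mathcal A_2\cap\{\bar Q>\varepsilon'\})\le\exp\{-z^2/2+\eta z-\varepsilon'z^2/8+o(1)\}.$$
This is at most $\varepsilon'p$ when $z$ is large. Thus
$$\mathbb E(Q\mathbf 1_{\mathcal A_1\cap\mathcal A_2}\mid E)\le9\varepsilon'+o(1).\tag{9}$$

**Step 2: A common direction.** Define
$$a_i=\mathbb P(\mathcal A,\,i\in S\mid\mathbf Z),\qquad u_i=\mathbb E(\xi_i\mid\mathbf Z,\mathcal A,\,i\in S),$$
with $u_i=0$ if $a_i=0$. Then $|u_i|\le\delta_n$. Bessel's inequality for the independent membership indicators gives $\sum_i\{a_i-\pi_n\mathbb P(\mathcal A\mid\mathbf Z)\}^2\le1$. On $E$, therefore, $a_i\ge\pi/4$ for all but a bounded number of indices.

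Writing each conditional variance as half the mean squared difference of two copies, we obtain on $E$
$$\mathbb E\Big\{\mathbf 1_{\mathcal A}\sum_S(\xi_i-u_i)^2\Bigm|\mathbf Z\Big\}\le\frac2\pi\,\mathbb E(Q\mathbf 1_{\mathcal A_1\cap\mathcal A_2}\mid\mathbf Z)+O(\delta_n^2).$$
Also $\sum_S\xi_i^2\to1$ in probability. Take $\varepsilon'$ small in terms of $\varepsilon$, $\eta$ and $\pi$, and apply (9) and Markov's inequality twice. We find an event $E'\subset E$, determined by $\mathbf Z$ and of probability at least $p/4$, on which
$$\mathcal A'=\mathcal A\cap\Big\{\sum_S(\xi_i-u_i)^2\le\varepsilon,\ \sum_S\xi_i^2\ge1-\varepsilon\Big\}$$
has conditional probability at least $1/2-2\eta$.

Fix $\mathbf Z\in E'$ and put $w=\sum_Su_i$. On $\mathcal A'$, the triangle inequality gives $\sum_Su_i^2\ge(1-\eta/2)^2$. The variance of this sum over splits is at most $\delta_n^2$ times its mean. Hence $\pi_n\sum_iu_i^2\ge(1-\eta/2)^2-o(1)$.

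It follows that the standard deviation of $w$ is at least $(1-\eta)\sqrt\rho$ for large $n$. By the Berry–Esseen theorem, its distribution function is uniformly within $o(1)$ of a normal one.

Choose $w_-$ and $w_+$ so that $\mathcal A'\cap\{w\le w_-\}$ and $\mathcal A'\cap\{w\ge w_+\}$ each have probability at least $\eta$, while the versions with strict inequalities have probability at most $\eta$. Then $\mathbb P(w_-\le w\le w_+\mid\mathbf Z)\ge1/2-4\eta$. The shortest interval with a given normal probability is the centered one, so
$$w_+-w_-\ge2(1-\eta)\sqrt\rho\,\Phi^{-1}(3/4-3\eta).\tag{10}$$

**Step 3: Combining two splits.** Now draw $S_1$ as before, and obtain $S_2$ by resampling each membership indicator with probability $\eta$. Use independent seeds. Given either set, each of its units lies outside the other independently with probability $\ell=\eta(1-\pi_n)$. Define
$$\tilde N=\sum_{S_1\setminus S_2}\xi_{1i}+\sum_{S_1\cap S_2}\xi_{2i}.$$
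This is a two-stage version of sequential validation [14, 15]. Given the splits and $Z_{S_1^c}$, the first sum is asymptotically normal with variance $\ell$. Given the splits and all observations outside $S_1\cap S_2$, the first sum is fixed and the second is asymptotically normal with variance $1-\ell$. Therefore $\tilde N$ converges in law to $\zeta$.

Next condition on $\mathbf Z\in E'$, and put
$$R_1=\sum_{i\in S_1}(\mathbf 1\{i\notin S_2\}-\ell)(\xi_{1i}-u_i),\qquad R_2=\sum_{i\in S_2}(\ell-\mathbf 1\{i\notin S_1\})(\xi_{2i}-u_i).$$
Direct expansion gives
$$\tilde N=\ell N_1+(1-\ell)N_2+(1-\ell)(w_1-w_2)+R_1+R_2.\tag{11}$$
Given split $b$, the variable $R_b$ is centered, and its variance is at most $\varepsilon$ on $\mathcal A_b'$. Hence $\mathbb P(\mathcal A_b',\,|R_b|>\eta/2\mid\mathbf Z)\le4\varepsilon/\eta^2$.

Apply reverse hypercontractivity after averaging over the seeds. With conditional probability at least $r$, both $\mathcal A_1'\cap\{w_1\ge w_+\}$ and $\mathcal A_2'\cap\{w_2\le w_-\}$ occur. By (10) and (11), $\mathbb P(\tilde N\ge z+c'\mid\mathbf Z)\ge r/2$ on $E'$. Letting $n\to\infty$ gives
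$$\bar\Phi(z+c')\ge\frac r8\,\bar\Phi(z+c).$$
This is false for large $z$, because $c'>c$. Thus $e_\pi(z)\le\bar\Phi(z+c)$ for all large $z$. ∎

## Appendix E. Proofs of the Lower Bound in Theorem 3 and of Proposition 3

Both proofs use one population. Let $X\in\{-1,1\}^M$ be uniform, and let $Y(1)=Y(0)$ be an independent fair sign. Take equal arms with $m_0=m_1$. The candidate rules are $f_j(x)=\mathbf 1\{x_j=1\}$, and each has PAPE zero.

The scores $W_{ij}=(2T_i-1)Y_iX_{ij}$ are independent fair signs. If the algorithm selects rule $j$ from the training data, Assumption 3 holds with $\xi_i=W_{ij}/\sqrt m$.

Keep $M$ fixed as $n\to\infty$. By the central limit theorem, applied to the data and then to the split given the data, the standardized training and evaluation sums converge to
$$P_j=\sqrt\rho\,G_j+\sqrt\pi\,V_j,\qquad N_j=\sqrt\pi\,G_j-\sqrt\rho\,V_j.$$
Here $G$ and $V$ are independent standard normal vectors, representing the data and the split respectively. The selection regions below have boundaries of measure zero, so $\Pi^\pm$ converge in law to the corresponding probabilities given $G$. It therefore suffices to bound from below the probability that these limits strictly exceed $1/2$.

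**Lower bound in Theorem 3.** Select the rule with the largest training sum. Fix $a>\Phi^{-1}(3/4)$, and choose $\eta>0$ with $2\Phi(a)-1-2\eta>1/2$. For large $z$, put
$$g=\frac{z+a\sqrt\rho}{\sqrt\pi},\qquad b=g\sqrt\rho-a\sqrt\pi,\qquad M=\lfloor\eta/\bar\Phi(b)\rfloor.$$
If $G_j>g$ and $|V_j|<a$, then $P_j>b$ and $N_j>z$.

The union bound gives $\mathbb P(\max_{l\ne j}P_l>b)\le\eta$. By Markov's inequality, the conditional probability of this event given $G$ is at most $2\eta$ with probability at least $1/2$, independently of $G_j$.

Thus, with probability at least $\bar\Phi(g)/2$, more than half of the splits select rule $j$ and have $N_j>z$. These events are disjoint across $j$, so
$$e_\pi(z)\ge\frac M2\,\bar\Phi(g)=\exp\Big\{-\frac{g^2-b^2}2+O(1)\Big\}=\exp\Big\{-\frac{z^2}2-2a\sqrt\rho\,z+O(1)\Big\}.$$
The right side is $\bar\Phi\{z+2a\sqrt\rho+o(1)\}$ as $z\to\infty$. Letting $a\downarrow\Phi^{-1}(3/4)$ completes the proof. ∎

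**Proof of Proposition 3.** Take $M=2$ and select the rule with the larger absolute training sum. Fix $G$ with $|G_1|>\max(|G_2|,z_{\alpha/2})$. Rule 1 is selected when $(P_1+P_2)(P_1-P_2)>0$. The two factors are independent given $G$, so this has conditional probability
$$\frac12+\frac12\{2\Phi(d_+)-1\}\{2\Phi(d_-)-1\},\qquad d_\pm=\sqrt{\frac{\rho}{2(1-\rho)}}\,(G_1\pm G_2).$$
As $\rho\to0$, it exceeds $1/2$ by a positive multiple of $\rho$.

The conditional probability that $\operatorname{sign}(G_1)N_1\le z_{\alpha/2}$ is exponentially small in $1/\rho$. For small $\rho$, therefore, more than half of the splits err on the same side. The same holds with the two rules interchanged. By Fatou's lemma, the limiting error probability is at least
$$\mathbb P\{\max(|G_1|,|G_2|)>z_{\alpha/2}\}=2\alpha-\alpha^2.\qquad∎$$
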